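\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dm}{\mathcal{D}_{\max}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\ha}{\widehat{a}}
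\newcommand{\hU}{\widehat{U}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\od}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Cores and boundary conditions]{Cores and boundary conditions for self-similar Markov processes on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC2020 subject classification.} Primary 60G18; secondary 60G51, 60J35, 60J50.}

\begin{abstract}
Let $X$ be a self-similar Feller process on $[0,\infty)$ with Lamperti--L\'evy process $\xi$. We determine the domain of the generator of $X$ and an explicit core, with no assumption on $\xi$ and for every possible behaviour at the origin. This answers a question of Bertoin and Kortchemski. The core consists of the potentials of smooth functions with respect to the ascending ladder height process of $\xi$, subject to one boundary condition. The same construction classifies all Feller processes, self-similar or not, that behave like $X$ away from the origin. The smooth functions themselves may fail to be a core even when $\xi$ has bounded jumps, and we show that the obstruction lies in the complex zeros of the Laplace exponent of $\xi$. Finally, we give necessary and sufficient conditions for weak convergence in the whole class of self-similar Feller processes on $[0,\infty)$.
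\end{abstract}

\maketitle

\section{Introduction}

Self-similar Markov processes on the half-line are the natural scaling limits of non-negative Markov chains. Away from the origin they are described by Lamperti's theorem \cite{Lam}, and the ways in which they can leave the origin are known from a long series of probabilistic constructions. Their analytic description has lagged behind. Bertoin and Kortchemski \cite[Section 1]{BK} point out that the questions of finding a core for such a process on $[0,\infty)$, and of computing the generator on this core near $0$, are open in general, and that this blocks the classical route to limit theorems. The aim of this work is to answer these questions.

Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity, with the supremum norm $\|\cdot\|$. Let $\cS=C_c^\infty[0,\infty)$; its elements need not vanish at $0$. By a Feller process we mean a conservative c\`adl\`ag Markov process $(X,(\P_x)_{x\geq0})$ on $[0,\infty)$ whose semigroup is strongly continuous on $C_0$. It is self-similar with index $\alpha>0$ if, for all $c>0$ and $x\geq0$, the process $(cX_{c^{-\alpha}t})_{t\geq0}$ under $\P_x$ has law $\P_{cx}$. Replacing $X$ by $X^\alpha$, we take $\alpha=1$ throughout. Let $\zeta$ be the hitting time of $0$. The Lamperti representation states that under $\P_x$, $x>0$,
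\begin{equation}\label{eq:lamperti}
X_t=x\exp\big(\xi_{\tau(t/x)}\big),\quad t<\zeta,\qquad \tau(t)=\inf\Big\{s:\int_0^se^{\xi_u}\ud u>t\Big\},
\end{equation}
and $\zeta=x\int_0^\infty e^{\xi_u}\ud u$. Here $\xi$ is a L\'evy process, which may be killed by being sent to $-\infty$. We leave aside the constant process, which corresponds to $\xi\equiv0$ without killing. Any Feller process satisfying \eqref{eq:lamperti}, self-similar or not, will be called an \emph{extension} of $\xi$.

Write $\EE e^{z\xi_t}=e^{t\psi(z)}$, and let $\gen$ be the generator of $\xi$, acting in the variable $\log x$. For $f\in C_0$ we define, in the sense of distributions on $(0,\infty)$,
\[
Lf=x^{-1}\gen\big(f-f(0)\big),\qquad\text{and we set}\qquad \Dm=\{f\in C_0: Lf\in C_0\}.
\]
The space $\Dm$ carries the graph norm $\|f\|+\|Lf\|$. The generator of every extension is a restriction of $(L,\Dm)$. The difficulty is that $L$ is both singular and non-local: because of the upward jumps, $Lf$ may explode at $0$ even if $f$ is smooth and vanishes near $0$.

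Our answer is expressed through the Wiener--Hopf factorisation
\begin{equation}\label{eq:WH}
\psi(z)=-\phi(-z)\hphi(z),\qquad z\in i\R,
\end{equation}
where
\[
\phi(s)=\phi(0)+as+\int_0^\infty(1-e^{-sy})\,\mu(\od y),\qquad \hphi(s)=\hphi(0)+\ha s+\int_0^\infty(1-e^{-sy})\,\hmu(\od y)
\]
are the Laplace exponents of the ascending and descending ladder height processes $H$ and $\hH$. We fix the free constant by requiring $\hphi(1)=1$. Let $U$ be the potential measure of $H$, whose Laplace transform is $1/\phi$. For $\eta\in[0,1]$, let $\rho_\eta$ be the signed measure on $[0,\infty)$ with Laplace transform $\phi(s)/(s+\eta)$; it is written out in \eqref{eq:rho}. We set
\[
Ug(x)=\int_{[0,\infty)}g(xe^y)\,U(\od y),\qquad K_\eta f(x)=\int_{[0,\infty)}f(xe^y)\,\rho_\eta(\od y).
\]
The total mass of $\rho_\eta$ is denoted by $m$. Thus $m=\phi(0)/\eta$ if $\eta>0$, and $m=\phi'(0+)=\EE H_1$ if $\eta=\phi(0)=0$. We call $\xi$ lattice if it lives on $b\Z$ for some $b>0$. Our main result is the following.

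\begin{theorem}\label{thm:core}
The self-similar extensions of $\xi$ are in one-to-one correspondence with the numbers $\eta\in[0,1]$ that satisfy one of the following conditions:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\eta=0$, $\phi(0)=0$, $\phi'(0+)<\infty$ and $\xi$ is not lattice;
\item $0<\eta<1$ and $\EE e^{\eta\xi_1}\leq1$;
\item $\eta=1$ and $\phi(0)>0$.
\end{enumerate}
The generator $A$ of the extension with parameter $\eta$ is described as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $A$ is the restriction of $L$ to $\cD(A)$. In case {\rm(a)}, $\cD(A)=\Dm$. In case {\rm(b)},
\[
\cD(A)=\Big\{f\in\Dm:\ \lim_{x\to0}x^{-\eta}\big(K_\eta f(x)-K_\eta f(0)\big)=0\Big\}.
\]
In case {\rm(c)}, $\cD(A)=\{f\in\Dm:Lf(0)=0\}$.
\item For each $k\in\cS$, the equation $K_\eta f=k$ has exactly one solution in $C_0$, namely
\begin{equation}\label{eq:core}
f=U(\eta k-xk')\quad\text{on }(0,\infty),\qquad f(0)=k(0)/m.
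\end{equation}
These solutions form a core for $A$.
\item For $f$ as in \eqref{eq:core}, put $v(x)=k'(x)-\eta\,(k(x)-k(0))/x$. Then, for all $x\geq0$,
\begin{equation}\label{eq:Psi}
Af(x)=\Psi v(x):=v(x)+\ha\,xv'(x)+\int_0^\infty\big(v(x)-v(xe^{-y})\big)e^{-y}\,\hmu(\od y).
\end{equation}
In particular, $Af(0)=(1-\eta)k'(0)$.
\end{enumerate}
\end{theorem}

Cases (a), (b) and (c) are those of an entrance, a reflecting and an absorbing origin. This list is essentially known, although we shall derive it again; the new assertions are (1)--(3). Heuristically, $K_\eta$ removes the upward jumps. The right-hand side of \eqref{eq:Psi} is the Lamperti operator with the spectrally negative exponent $(z-\eta)\hphi(z)$, applied to $k$, and no singularity is left in it.

We deduce Theorem \ref{thm:core} from a description of all extensions, which is the analogue for $L$ of Feller's classification \cite{Fel} of the boundary conditions for diffusions. A measure $M$ on $(0,\infty)$ is called \emph{excessive} if $\int\EE g(xe^{H_t})\,M(\od x)\leq\int g\ud M$ for all $t\geq 0$ and $g\geq0$, killed paths contributing $0$. A \emph{boundary pair} $(p,M)$ consists of a number $p\geq0$ and an excessive measure $M$ such that
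\[
\int(1\wedge x)\,M(\od x)<\infty,\qquad\text{and either $p>0$ or $M(0,\infty)=\infty$.}
\]

\begin{theorem}\label{thm:all}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Suppose that $\phi(0)=0$. Then $\xi$ has an extension if and only if $\phi'(0+)<\infty$ and $\xi$ is not lattice. The extension is unique, and its generator is $(L,\Dm)$.
\item Suppose that $\phi(0)>0$. For every boundary pair $(p,M)$ there is exactly one extension of $\xi$ whose generator has the core
\begin{equation}\label{eq:CpM}
\cC_{p,M}=\Big\{Ug:\ g\in\cS,\ \ p\,g'(0)+\int\big(g(x)-g(0)\big)\,M(\od x)=0\Big\}.
\end{equation}
Every extension arises in this way, from a pair which is unique up to a positive factor.
\end{enumerate}
\end{theorem}

One might expect the ladder height potential to be needed only for heavy tails. The next result shows that this is not so.

\begin{theorem}\label{thm:smooth}
Let $A$ be the generator of the self-similar extension of $\xi$ with parameter $\eta$.
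\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\EE e^{\xi_1}=\infty$, then $\cS\not\subseteq\cD(A)$.
\item Suppose that $\EE e^{b\xi_1}<\infty$ for some $b>1$. Then $\cS\subseteq\cD(A)$ if and only if $\psi(\eta)=0$. In that case, $\cS$ is a core if and only if $\psi$ has no zero $z\neq\eta$ in the strip $0<\Re z<1$.
\end{enumerate}
\end{theorem}

We finally use the core for its intended purpose, weak convergence. We write $\xi^{(n)}\to\xi$ if the following holds whenever $r>0$ and $-r$ is not an atom of the L\'evy measure of $\xi$: after each process has been additionally killed at its first jump below $-r$, the killing rates converge and the unkilled versions converge weakly. For conservative processes this is ordinary weak convergence. In general it also allows very large negative jumps to turn into killing.

\begin{theorem}\label{thm:conv}
Let $X^{(n)}$ and $X$ be self-similar Feller processes on $[0,\infty)$, with characteristics $(\xi^{(n)},\eta_n,m_n)$ and $(\xi,\eta,m)$. The following assertions are equivalent, the convergence of laws being in the Skorokhod topology:
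\begin{enumerate}[label={\rm(\arabic*)}]
\item $\P^{(n)}_{x_n}\to\P_x$ whenever $x_n\to x$ in $[0,\infty)$.
\item $\P_0^{(n)}\to\P_0$ and $\P^{(n)}_1\to\P_1$.
\item $\xi^{(n)}\to\xi$, $\eta_n\to\eta$ and $m_n\to m$.
\end{enumerate}
If $\eta<1$, they are also equivalent to $\P_0^{(n)}\to\P_0$ alone.
\end{theorem}

Our starting point was the recent paper of Chaumont, Le\.zaj and Palmowski \cite{CLP}. Their Theorem 1.3 is, up to the normalisation of the ladder processes, the equivalence of (3) with $\P_0^{(n)}\to\P_0$ when $\eta_n=\eta=0$ and the L\'evy processes are not compound Poisson. Theorem \ref{thm:conv} covers all boundary behaviours, the transitions between them, and moving starting points. Formula \eqref{eq:core} also explains why the mean ladder height enters their criterion: it fixes the value at the origin of the functions in the core. By \cite[Theorem 1.1]{CLP}, the hypothesis of Theorem \ref{thm:smooth}(1) means that the absorbed process has infinite mean.

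Let us comment on other earlier work. The entrance from the origin in case (a) was settled in \cite{BY,CC,CKPR,BS}. The recurrent extensions of case (b) were constructed by Vuolle-Apiala \cite{VA}, Rivero \cite{Riv1,Riv2} and Fitzsimmons \cite{Fit} by means of It\^o's theory \cite{Ito}, which describes general extensions through their excursion measures rather than their generators. Domains and cores at the boundary are known for diffusions \cite{Fel,Lam} and for reflected stable processes with one-sided jumps \cite{PSi,BKMSS}. D\"oring and Barczy \cite{DB} approach the origin through a stochastic equation, which requires $\EE e^{\xi_1}<\infty$. Patie and Sarkar \cite{PSa} obtain cores for self-similar semigroups on an $L^2$ space, under additional conditions on $\psi$. We know of no previous result on $C_0[0,\infty)$ for general $\xi$.

Three of our ideas have clear ancestors. Describing a domain by inverting one Wiener--Hopf factor is the principle behind the transmission spaces for pseudodifferential operators, see Grubb \cite{Gru}. Building a spectrally one-sided exponent from one factor goes back to Pardo, Patie and Savov \cite{PPS}. The compactness argument that produces $(p,M)$ is that of Wentzell \cite{Wen}, applied here to $g$ in place of $Ug$.

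\subsection{Organisation of this paper}
Section \ref{sec:basic} contains notation and standard facts. In Section \ref{sec:WH} we factorise $L$ and prove the approximation result on which everything else rests, Proposition \ref{prop:dense}. Theorem \ref{thm:all} is proved in Section \ref{sec:ext}, Theorems \ref{thm:core} and \ref{thm:smooth} in Section \ref{sec:core}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}.

\section{Basic notions}\label{sec:basic}

Put $\partial=x\,\od/\od x$, and let $\cB$ be the space of smooth functions $f$ on $(0,\infty)$ such that $\partial^jf$ is bounded for every $j\geq0$. The letter $C$ denotes constants that may change from line to line. If $\xi$ has triplet $(\gamma,\sigma^2,\nu)$ and killing rate $q$, then for $f\in\cB$,
\[
\gen f(x)=-qf(x)+\gamma\partial f(x)+\tfrac{\sigma^2}{2}\partial^2f(x)+\int\big(f(xe^y)-f(x)-y\ind_{\{|y|<1\}}\partial f(x)\big)\,\nu(\od y).
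\]
We also define
\begin{align*}
\Phi f(x)&=\phi(0)f(x)-a\partial f(x)+\int\big(f(x)-f(xe^{y})\big)\,\mu(\od y),\\
\hPhi f(x)&=\hphi(0)f(x)+\ha\partial f(x)+\int\big(f(x)-f(xe^{-y})\big)\,\hmu(\od y).
\end{align*}
Thus $-\Phi$ and $-\hPhi$ generate the semigroups $Q_tf(x)=\EE f(xe^{H_t})$ and $\hQ_tf(x)=\EE f(xe^{-\hH_t})$, in which killed paths contribute $0$. In the variable $\log x$, each of $\gen,\Phi,\hPhi$ is a finite sum of derivatives of convolutions with finite signed measures. Hence these operators preserve $\cB$, commute, and act on bounded functions in the sense of distributions. Taking Fourier transforms, we see that \eqref{eq:WH} is equivalent to
\begin{equation}\label{eq:WHop}
\gen=-\hPhi\Phi\quad\text{on }\cB.
\end{equation}

We recall some fluctuation theory from \cite{Ber,Vig,PS}. Neither factor vanishes identically, so both have positive real part on $\{\Re s>0\}$. If $\phi(0)>0$, then $\xi$ is killed or drifts to $-\infty$, $\zeta<\infty$ a.s., and $\phi(0)U$ is the law of $\sup_t\xi_t$. If $\phi(0)=0$, then $q=0$ and $\zeta=\infty$ $\P_x$-a.s.\ for $x>0$; if moreover $\xi$ is not lattice, then $\psi$, and hence $\phi$ and $\hphi$, have no zero on $i\R\setminus\{0\}$. For $b>0$, we have $\EE e^{b\xi_1}<\infty$ if and only if $\EE e^{bH_1}<\infty$, and then \eqref{eq:WH} holds for $0\leq\Re z\leq b$; see also \cite[Section 3]{CLP}. In particular, for $\eta>0$,
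\begin{equation}\label{eq:cramer}
\EE e^{\eta\xi_1}\leq1\iff\phi(-\eta)\geq0,\qquad\text{and these conditions imply }\phi(0)>0.
\end{equation}
The Markov property gives $U[y,y+1]\leq U[0,1]\leq e/\phi(1)$, and likewise $\hU[y,y+1]\leq e$ for the potential measure $\hU$ of $\hH$. Summing over unit intervals, we get
\begin{equation}\label{eq:Ubound}
|g(x)|\leq x\ind_{\{x\leq r\}}\ \text{ for all }x\quad\Longrightarrow\quad\|Ug\|\leq5r/\phi(1).
\end{equation}

We shall use three general tools.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{HYR} A densely defined operator $A$ on $C_0$ that satisfies the positive maximum principle is dissipative. If in addition $1-A$ has dense range, then the closure of $A$ generates a strongly continuous positive contraction semigroup \cite[Section 4.2]{EK}.
\item\label{Wiener} Let $\rho$ be a finite signed measure on $\R$ whose Fourier transform has no zero, and let $f$ be bounded and uniformly continuous in $\log x$. If $\int f(xe^y)\rho(\od y)$ is constant, then so is $f$. If this integral has a limit as $x\to0$, then so has $f$. This is Wiener's Tauberian theorem \cite[Chapter 9]{Rud}, applied to the convolution of $\rho$ with a Gaussian density.
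\item\label{kernel} A dense subspace of a normed space meets the common kernel of finitely many continuous linear functionals in a dense subset of that kernel.
\end{enumerate}

Dilations act strongly continuously on $C_0$ and on $\Dm$, and
\begin{equation}\label{eq:dil}
L\big(f(c\,\cdot)\big)=c\,(Lf)(c\,\cdot),\qquad c>0.
\end{equation}
Let $j_\eps$ be a smooth probability density on $[-\eps,\eps]$, and call $f_\eps(x)=\int f(xe^y)j_\eps(y)\ud y$ a \emph{mollification} of $f$. If $f\in\Dm$, then $f_\eps\in\Dm\cap\cB$ and $Lf_\eps(x)=\int Lf(xe^y)e^yj_\eps(y)\ud y$. Hence $f_\eps\to f$ in $\Dm$, and $\partial Lf_\eps$ belongs to $C_0$ and vanishes at $0$.

\begin{lemma}\label{lem:mart}
Let $f$ and $h$ be bounded on $[0,\infty)$ and continuous on $(0,\infty)$. If
\begin{equation}\label{eq:mart}
f(X_{t\wedge\zeta})-\int_0^{t\wedge\zeta}h(X_s)\ud s
\end{equation}
is a $\P_x$-martingale for all $x>0$, then $\gen(f-f(0))=xh$. Conversely, \eqref{eq:mart} is a martingale whenever $f\in\Dm$ and $h=Lf$.
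\end{lemma}

\begin{proof}
Put $F=f-f(0)$, $G=xh$ and $S=t\wedge\inf\{s:|\xi_s|>1\}$. Optional stopping at the bounded time $x\int_0^Se^{\xi_s}\ud s$ gives
\[
\EE F(xe^{\xi_S})-F(x)=\EE\int_0^SG(xe^{\xi_s})\ud s.
\]
The same identity then holds for $F_\eps$ and $G_\eps$. Apply Dynkin's formula to its left-hand side, divide by $t$ and let $t\to0$. We obtain $\gen F_\eps=G_\eps$, which proves the first claim.

For the converse we may assume, by mollification, that $f\in\cB$. Then $F(xe^{\xi_s})-\int_0^sG(xe^{\xi_u})\ud u$ is a martingale. It is bounded by $2\|f\|+t\|Lf\|$ up to time $\tau(t/x)$, and $F(xe^{\xi_s})\to0$ on the event that this time is infinite. Optional stopping and a change of variable show that \eqref{eq:mart} has mean $f(x)$. The Markov property completes the proof.
\end{proof}

For $\lambda,x>0$, let $R^0_\lambda h(x)=\E_x\int_0^\zeta e^{-\lambda t}h(X_t)\ud t$ and $e_\lambda(x)=\E_xe^{-\lambda\zeta}$. Lemma \ref{lem:mart} yields
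\begin{equation}\label{eq:rep}
f=R^0_\lambda(\lambda f-Lf)+f(0)e_\lambda\quad\text{on }(0,\infty),\qquad f\in\Dm.
\end{equation}
Let $h\in C_0$. The scaling identity $R_\lambda^0h(cx)=\E_x\int_0^\zeta ce^{-\lambda ct}h(cX_t)\ud t$ shows that $R^0_\lambda h$ is uniformly continuous in $\log x$ and vanishes at infinity. By the Markov property and Lemma \ref{lem:mart},
\begin{equation}\label{eq:res}
\gen R_\lambda^0h=x(\lambda R_\lambda^0h-h).
\end{equation}

Suppose now that $\phi(0)>0$. Then $e_\lambda(x)=\E_1e^{-\lambda x\zeta}$ belongs to $C_0$ and equals $1$ at $0$, and Lemma \ref{lem:mart} gives $Le_\lambda=\lambda e_\lambda$. Since $|R_\lambda^0h|\leq\|h\|(1-e_\lambda)/\lambda$, we have $R^0_\lambda h(0+)=0$, so that $R_\lambda^0h\in\Dm$. Moreover, $\lambda R_\lambda^0h+h(0)e_\lambda\to h$ boundedly and pointwise, hence weakly in $C_0$, as $\lambda\to\infty$. Together with \eqref{eq:rep}, this shows that when $\phi(0)>0$,
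\begin{equation}\label{eq:onto}
\text{$\Dm$ is dense in $C_0$, and $1-L$ maps $\Dm$ onto $C_0$ with kernel $\R e_1$.}
\end{equation}

\section{Wiener--Hopf factorisation of the maximal operator}\label{sec:WH}

Our goal in this section is to show that the potentials $Ug$, $g\in\cS$, are dense in $\Dm$. The first lemma says that $\Phi f$ is differentiable at $0$, however irregular $f$ may be there, and that $f$ can be recovered from $\Phi f$.

\begin{lemma}\label{lem:g}
Let $f\in\Dm\cap\cB$ and $g=\Phi f$. Then $g(0):=g(0+)=\phi(0)f(0)$, and for all $x,r>0$,
\begin{gather}
g(x)=g(0)-x\int_{[0,\infty)}Lf(xe^{-y})e^{-y}\,\hU(\od y),\label{eq:down}\\
\big|f(x)-U(g\ind_{(0,r]})(x)\big|\leq\sup_{y\geq r}|f(y)|.\label{eq:up}
\end{gather}
In particular,
\begin{equation}\label{eq:lip}
|g(x)-g(0)|\leq x\|Lf\|.
\end{equation}
\end{lemma}

\begin{proof}
As $f$ has a limit at $0$ and $\partial^2f$ is bounded, $\partial f$ tends to $0$ there. Dominated convergence gives $g(0+)=\phi(0)f(0)$. The function $g_0=g-g(0)=\Phi(f-f(0))$ satisfies $\hPhi g_0=-xLf$ by \eqref{eq:WHop}. Therefore
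\[
g_0-\hQ_tg_0=-\int_0^t\hQ_s(xLf)\ud s.
\]
The process $\hH$ is killed or tends to infinity, so $\hQ_tg_0\to0$ pointwise. The measure $e^{-y}\hU(\od y)$ has mass $1/\hphi(1)=1$. Letting $t\to\infty$ proves \eqref{eq:down} and \eqref{eq:lip}.

Let $S$ be the first time at which $xe^{H}$ exceeds $r$ or is killed. It has finite mean, and Dynkin's formula reads $f(x)=\EE f(xe^{H_S})+U(g\ind_{(0,r]})(x)$. This implies \eqref{eq:up}.
\end{proof}

A direct computation, using $\hphi(1)=1$, shows that the operator $\Psi$ of \eqref{eq:Psi} satisfies
\begin{equation}\label{eq:Psi2}
x^{-1}\hPhi(xv)=\Psi v,\qquad\|\Psi v\|\leq C(\|v\|+\|\partial v\|).
\end{equation}
Note that the values of $\hPhi v$ and $\Psi v$ on $(0,r]$ depend only on those of $v$ on $(0,r]$.

\begin{lemma}\label{lem:Ug}
Let $g\in\cS$, with $g(0)=0$ if $\phi(0)=0$. Then $Ug\in\cB$ and $\Phi Ug=g$. If $Ug$ has a limit at $0$, then $Ug\in\Dm$ and
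\begin{equation}\label{eq:LU}
LUg=-x^{-1}\hPhi\big(g-g(0)\big)=-\Psi\Big(\frac{g-g(0)}{x}\Big).
\end{equation}
In particular, $|LUg(x)|\leq C/x$ and $LUg(0)=-g'(0)$. If $g$ is affine on $[0,r]$, then $LUg=-g'(0)$ on $[0,r]$.
\end{lemma}

\begin{proof}
The functions $\partial^jUg=U\partial^jg$ are bounded, by \eqref{eq:Ubound} or because $U$ is finite, and they vanish to the right of the support of $g$. Dividing $Ug-Q_tUg=\int_0^tQ_sg\ud s$ by $t\to0$ gives $\Phi Ug=g$. If $\phi(0)>0$, then $Ug(0)=g(0)/\phi(0)$. So $\phi(0)Ug(0)=g(0)$ in all cases, and \eqref{eq:LU} follows from \eqref{eq:WHop} and \eqref{eq:Psi2}. For $v=(g-g(0))/x$, both $v$ and $\partial v$ are in $C_0$, and $\partial v(0)=0$. Hence $\Psi v\in C_0$ and $\Psi v(0)=g'(0)$, by dominated convergence. The other claims can be read off from \eqref{eq:LU}.
\end{proof}

For the rest of this section we assume
\begin{equation}\label{eq:E}
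\text{either $\phi(0)>0$, or else $\phi'(0+)<\infty$ and $\xi$ is not lattice.}
\end{equation}
Then the limit in Lemma \ref{lem:Ug} always exists; when $\phi(0)=0$, this is the key renewal theorem. We denote by $\cG\subseteq\Dm$ the space of the functions $Ug$ with $g$ as in that lemma.

\begin{proposition}\label{prop:dense}
The functions $Ug\in\cG$ for which $g$ is affine near $0$ are dense in $\Dm$.
\end{proposition}

\begin{proof}
It suffices to approximate a function $f$ which is a mollification of an element of $\Dm$. Let $g=\Phi f\in\cB$. By \eqref{eq:down}, $g=g(0)+xv$, where $v,\partial v\in C_0$ and $\partial v(0)=0$. Take a non-increasing $\chi\in\cS$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<2\delta<r$, set
\[
v_\delta=(v-v(0))\chi(\cdot/\delta),\qquad \widetilde g=g\chi(\cdot/r)-xv_\delta.
\]
Then $\widetilde g=g(0)+xv(0)$ on $[0,\delta]$. Thus $\widetilde g\in\cS$, and $U\widetilde g\in\cG$ since $g(0)=\phi(0)f(0)$.

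The function $\chi(\cdot/r)$ is an average of the indicators of $(0,s]$, $r\leq s\leq2r$. Hence \eqref{eq:up} and \eqref{eq:Ubound} give
\[
\|U\widetilde g-f\|\leq\sup_{y\geq r}|f(y)|+C\delta.
\]
By \eqref{eq:LU} and the identity $Lf=-x^{-1}\hPhi(g-g(0))$,
\[
LU\widetilde g-Lf=x^{-1}\hPhi\big(g\,(1-\chi(\cdot/r))\big)+\Psi v_\delta.
\]
The first term vanishes on $(0,r]$ and is bounded by $C/x$ uniformly in $r$, so its norm is at most $C/r$. By \eqref{eq:Psi2}, the norm of the second is at most $C\sup_{x\leq2\delta}(|v(x)-v(0)|+|\partial v(x)|)$. It remains to let $r\to\infty$ and $\delta\to0$.
\end{proof}

We end with the operators $K_\eta$, which we also need for complex parameters. Let $\Re z>0$, or $z=0=\phi(0)$, and define
\begin{equation}\label{eq:rho}
\rho_z(\od y)=a\delta_0(\od y)+e^{-zy}\Big[\phi(0)-az+\mu(y,\infty)-\int_{(0,y]}(e^{zw}-1)\,\mu(\od w)\Big]\ud y,\qquad y\geq0.
\end{equation}
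By Fubini's theorem, $\rho_z$ has finite total variation and Laplace transform $\phi(s)/(s+z)$. For real $z$, the bracket decreases to $\phi(-z)\in[-\infty,\infty)$ as $y\to\infty$. Consequently,
\begin{equation}\label{eq:pos}
\rho_\eta(\od y)\geq\phi(-\eta)e^{-\eta y}\ud y\geq0\qquad\text{if }\phi(-\eta)\geq0.
\end{equation}
If $\phi(-z)$ is defined and equals $0$, the bracket is $\int_{(y,\infty)}e^{zw}\mu(\od w)$. Therefore
\begin{equation}\label{eq:rhomom}
\int e^{by}\,|\rho_z|(\od y)<\infty\qquad\text{if }\phi(-z)=0,\ b>\Re z\text{ and }\EE e^{bH_1}<\infty.
\end{equation}
Put $K_zf(x)=\int f(xe^y)\rho_z(\od y)$. Laplace transforms show that $\rho_z*U=e^{-zy}\ud y$. Hence, for $Ug\in\cG$ and $k\in\cS$,
\begin{equation}\label{eq:KU}
K_zUg(x)=x^z\int_x^\infty g(y)y^{-z-1}\ud y,\quad x>0,\qquad K_zU(zk-\partial k)=k.
\end{equation}

\begin{lemma}\label{lem:ell}
Let $0<\Re z<1$. The limit $\ell_z(f)=\lim_{x\to0}x^{-z}(K_zf(x)-K_zf(0))$ exists for every $f\in\Dm$ and defines a continuous functional on $\Dm$. On $\cG$,
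\[
\ell_z(Ug)=\int_0^\infty\big(g(y)-g(0)\big)y^{-z-1}\ud y.
\]
\end{lemma}

\begin{proof}
For fixed $x>0$, the expression under the limit is a continuous functional on $\Dm$. By \eqref{eq:KU}, its value at $f=Ug$ is $\int_x^\infty(g(y)-g(0))y^{-z-1}\ud y$. By \eqref{eq:lip} and Proposition \ref{prop:dense}, the functionals at $x'<x$ differ by at most $Cx^{1-\Re z}$ in the dual norm.
\end{proof}

\section{Feller extensions and their boundary conditions}\label{sec:ext}

\subsection{Theorem \ref{thm:all} and its proof}
By Lemma \ref{lem:mart}, the generator $A$ of any extension is a restriction of $(L,\Dm)$. We write $R_\lambda$ for its resolvent and $T_r=\inf\{t:X_t>r\}$.

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Suppose that an extension exists. Since $e_1=0$, \eqref{eq:rep} shows that $1-L$ is injective on $\Dm$. It maps $\cD(A)$ onto $C_0$, so $\cD(A)=\Dm$, and the extension is unique.

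Assume that $\phi'(0+)=\infty$. Then $U[y,y+1]\to0$ as $y\to\infty$, by the renewal theorem. Let $f\in\Dm\cap\cB$ and $g=\Phi f$. By \eqref{eq:lip}, $U(g\ind_{(0,r]})(x)\to0$ as $x\to0$, for every $r$, and \eqref{eq:up} gives $f(0)=0$. By mollification, every function in $\Dm$ vanishes at $0$. This contradicts the density of $\cD(A)$.

Assume next that $\phi'(0+)<\infty$ and that $\xi$ lives on $b\Z$. For each $x>0$, letting the starting point tend to $0$ along $xe^{b\Z}$ shows that the law of $X_t$ under $\P_0$ is carried by the closed set $\{0\}\cup xe^{b\Z}$. So $0$ is absorbing, and $Lf(0)=0$ for all $f\in\Dm$. Let $b'$ be the span of $H$. Take $g\in\cS$ with $g(0)=0\neq g'(0)$, and put $\bar g(x)=\int_0^{b'}g(xe^y)\ud y$. By the lattice renewal theorem, $U\bar g$ has a limit at $0$. Lemma \ref{lem:Ug} then gives $LU\bar g(0)\neq0$, a contradiction.

Conversely, assume \eqref{eq:E}. The closure of $\cG$ in $C_0$ is invariant under dilations, hence under $K_0$. By \eqref{eq:KU} it contains $\cS$, so $\Dm$ is dense.

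Let $h\in C_0$ and $f=R^0_\lambda h$. We claim that $f$ has a limit at $0$. Put $g=\Phi f_\eps\in\cB$. By \eqref{eq:res} and \eqref{eq:WHop}, $|\hPhi g|\leq Cx$. Hence $g-\hQ_tg=\int_0^t\hQ_s\hPhi g\ud s$ converges as $t\to\infty$ and is bounded by $Cx$. The function $w=\lim_t\hQ_tg$ is bounded, Lipschitz in $\log x$, and invariant under $(\hQ_t)$. It vanishes if $\hH$ is killed. Otherwise $\hH$ is not lattice, and $w$ is constant by the Choquet--Deny theorem \cite{Den}. Comparing Fourier transforms, we have $\partial K_0=-\Phi$ on $\cB$, so
\[
\partial K_0f_\eps=-g=-w+O(x).
\]
Since $K_0f_\eps$ is bounded, $w=0$ and $K_0f_\eps$ has a limit at $0$. The Fourier transform of $\rho_0$ has no zero, so $f_\eps$ has a limit at $0$ by \ref{Wiener}. As $f_\eps\to f$ uniformly, the claim follows.

By \eqref{eq:res} and \eqref{eq:rep}, $\lambda-L$ is thus a bijection from $\Dm$ onto $C_0$. Its inverse $R^0_\lambda$ is positive and has norm at most $1/\lambda$. By the Hille--Yosida theorem, $(L,\Dm)$ generates a strongly continuous positive contraction semigroup, which for $x>0$ is that of the process \eqref{eq:lamperti}. Finally, take $f\in\Dm$ with $f(0)=1$. As $c\to0$, we have $f(c\,\cdot)\to1$ boundedly and $L(f(c\,\cdot))\to0$ uniformly. Hence $R_11=1$, and the semigroup is conservative.
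\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
\emph{Step 1: the boundary functional.} Let $p,\kappa\geq0$, and let $M$ be excessive with $\int(1\wedge x)\ud M<\infty$. For $f=Ug\in\cG$, set
\begin{equation}\label{eq:ellgen}
\ell(f)=p\,g'(0)+\int\big(g-g(0)\big)\ud M-\kappa g(0).
\end{equation}
Let $M_r$ be the restriction of $M$ to $(r,\infty)$. Since $H$ is non-decreasing, $M_rQ_t\leq M_r$. So $t^{-1}(M_r-M_rQ_t)$ is a positive measure, of mass at most $\phi(0)M(r,\infty)$. As $g-g(0)=\Phi(f-f(0))$, dominated convergence gives
\[
\int\big(g-g(0)\big)\ud M_r=\lim_{t\to0}\frac1t\int\big(f-f(0)\big)\ud(M_r-M_rQ_t).
\]
It follows that
\begin{equation}\label{eq:Mr}
\Big|\int\big(g-g(0)\big)\ud M_r\Big|\leq2\phi(0)M(r,\infty)\|f\|,\qquad \int\big(g-g(0)\big)\ud M_r\leq0\ \text{ if }f\leq f(0).
\end{equation}
The first bound with $r=1$, together with \eqref{eq:lip}, shows that $\ell$ is continuous for the graph norm. We extend it to $\Dm$ by Proposition \ref{prop:dense}.

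Fix a non-increasing $g_*\in\cS$ with $g_*(0)=\phi(0)$ and $g_*'(0)<0$, and put $u_c=(Ug_*)(c\,\cdot)$. Then $\|u_c\|=u_c(0)=1$ and $|Lu_c(x)|\leq C(c\wedge x^{-1})$. As $c\to0$, we have $u_c\to1$ pointwise and $\ell(u_c)\to-\kappa\phi(0)$. Suppose that $(L,\ker\ell)$ generates a positive contraction semigroup. Then $\ell(e_1)\neq0$ and
\[
R_1(u_c-Lu_c)=u_c-\ell(u_c)e_1/\ell(e_1).
\]
Letting $c\to0$, we find that
\begin{equation}\label{eq:cons}
\text{this semigroup is conservative if and only if }\kappa=0.
\end{equation}

\emph{Step 2: existence.} Let $(p,M)$ be a boundary pair and $\kappa=0$. By \ref{kernel}, $\cC_{p,M}$ is dense in $\ker\ell$ for the graph norm. Since $p>0$ or $M$ is infinite, $\ell(u_c)\to-\infty$ as $c\to\infty$. So, for each $f\in\Dm$, the functions $f^c=f-\ell(f)u_c/\ell(u_c)$ belong to $\ker\ell$ and satisfy
\begin{equation}\label{eq:approx}
f^c\to f\ \text{ uniformly},\qquad Lf^c\to Lf\ \text{ uniformly on }[\delta,\infty)\text{ for each }\delta>0.
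\end{equation}
In view of \eqref{eq:onto}, $\cC_{p,M}$ is dense in $C_0$.

We check the positive maximum principle. Let $f=Ug\in\cC_{p,M}$ attain a non-negative maximum at $x$. If $x>0$, then $Lf(x)\leq0$ by the form of $\gen$. Let $x=0$, and suppose that $Lf(0)=-g'(0)>0$. For small $r$ we then have
\[
p\,g'(0)+\int_{(0,r]}\big(g-g(0)\big)\ud M<0,
\]
because $p>0$ or $M(0,r]>0$. By \eqref{eq:Mr} this gives $\ell(f)<0$, a contradiction.

Thus $L$ is dissipative on $\ker\ell$, so $e_1\notin\ker\ell$. By \eqref{eq:onto}, $1-L$ maps $\ker\ell$ onto $C_0$. By \ref{HYR} and \eqref{eq:cons}, $(L,\ker\ell)$ generates a Feller process $Y$, and $\cC_{p,M}$ is a core.

It remains to see that $Y$ is an extension. By \eqref{eq:approx}, for every $f\in\Dm$ the process $f(Y_t)-\int_0^tLf(Y_s)\ud s$ is a martingale up to the entrance time of $[0,\delta]$. By quasi-left-continuity, it is a martingale up to the hitting time of $0$. Taking $f=R_\lambda^0h$ shows that $Y$ killed at $0$ has resolvent $R_\lambda^0$, as required.

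\emph{Step 3: completeness.} Consider any extension. By \eqref{eq:onto}, $\Dm=\cD(A)\oplus\R e_1$, so $\cD(A)$ is a closed hyperplane of $\Dm$. If $0$ is absorbing, this hyperplane is $\{Lf(0)=0\}$, which corresponds to $(p,M)=(1,0)$. Otherwise $0<\E_0T_\delta<\infty$ for small $\delta$, and Dynkin's formula for the characteristic operator \cite[Theorem 19.23]{Kal} gives
\[
\frac{\E_0f(X_{T_\delta})-f(0)}{\E_0T_\delta}\longrightarrow Lf(0)\quad\text{as }\delta\to0,\qquad f\in\cD(A).
\]
Define a finite measure $N_\delta$ on $(0,\infty)$ by $\int w\ud N_\delta=\E_0[Uw(X_{T_\delta})]/\E_0T_\delta$. It is excessive, being a potential. For $f=Ug\in\cG\cap\cD(A)$ we have $f-f(0)=U(g-g(0))$, so the last display becomes
\[
g'(0)+\int\big(g-g(0)\big)\ud N_\delta\longrightarrow0.
\]
Divide the measure $\delta_0+(1\wedge x)N_\delta(\od x)$ by its mass, which is at least $1$. Along a subsequence, the result converges weakly on $[0,\infty]$ to a probability measure $p\delta_0+(1\wedge x)M(\od x)+\kappa\delta_\infty$. By Fatou's lemma, $M$ is excessive, as a vague limit of excessive measures.

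The function $(g-g(0))/(1\wedge x)$ is continuous on $[0,\infty]$, with values $g'(0)$ and $-g(0)$ at the endpoints. Hence the non-zero functional \eqref{eq:ellgen} vanishes on $\cG\cap\cD(A)$. By \ref{kernel} it vanishes on $\cD(A)$, so $\cD(A)=\ker\ell$. By \eqref{eq:cons}, $\kappa=0$. If $p$ were $0$ and $M$ finite, then $\ell$ would be continuous for the supremum norm by \eqref{eq:Mr}, and $\cD(A)$ would not be dense in $C_0$. So $(p,M)$ is a boundary pair. Lastly, $\cD(A)$ determines $\ell$ up to a factor, and $\ell$ determines $(p,M)$.
\end{proof}

\subsection{Discussion of the boundary condition}
The condition in \eqref{eq:CpM} can be put in a more familiar form. By the Riesz decomposition \cite[\S16]{BF}, $M$ is the sum of a potential $\pi U$ and a measure invariant under $(Q_t)$. Suppose that $H$ is not lattice. By Deny's theorem \cite{Den} and the integrability of $M$, the invariant part is $c\,x^{-\theta-1}\od x$, where $c=0$ unless $\psi(\theta)=0$ for some $\theta\in(0,1)$. On $\cG$, the condition then reads
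\[
p\,Lf(0)=c\,\ell_\theta(f)+\int\big(f(x)-f(0)\big)\,\pi(\od x).
\]
These are the three terms of Feller's boundary condition: delay, reflection and jumps. The functional $\ell_\theta$ takes the place of the derivative with respect to the scale function.

\section{Proofs of Theorems \ref{thm:core} and \ref{thm:smooth}}\label{sec:core}

\subsection{The self-similar extensions}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By \eqref{eq:dil}, an extension is self-similar if and only if $\cD(A)$ is invariant under dilations. If $\phi(0)=0$, Theorem \ref{thm:all}(1) therefore gives case (a), and $\cG$ is a core by Proposition \ref{prop:dense}.

Let $\phi(0)>0$. Replacing $g$ by $g(c\,\cdot)$ in \eqref{eq:CpM} replaces $(p,M)$ by $(cp,M(\cdot/c))$. Self-similarity means that this pair is proportional to $(p,M)$ for each $c$. The factor is continuous and multiplicative in $c$, so it equals $c^\eta$ for some real $\eta$. If $M=0$, then $\eta=1$ and the condition is $Lf(0)=0$; this is case (c). If $M\neq0$, then $M(x,\infty)$ is a multiple of $x^{-\eta}$. The integrability of $M$ forces $0<\eta<1$, and then $p=0$. The operator $Q_t$ multiplies the measure $x^{-\eta-1}\od x$ by $\EE e^{\eta H_t}$. By \eqref{eq:cramer}, this measure is excessive exactly in case (b), and then $\cD(A)=\ker\ell_\eta$ by Lemma \ref{lem:ell}. This proves the classification and (1).

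We have also obtained a core. It consists of the functions $Ug$, $g\in\cS$, such that
\begin{equation}\label{eq:bc}
g(0)=0\ \text{ in case (a)},\qquad\ell_\eta(Ug)=0\ \text{ in case (b)},\qquad g'(0)=0\ \text{ in case (c)}.
\end{equation}
We claim that these $g$ are exactly the functions $\eta k-\partial k$ with $k\in\cS$. Such functions satisfy \eqref{eq:bc}, by inspection in cases (a) and (c), and by \eqref{eq:KU} in case (b). Conversely, let $g=g(0)+xw$ satisfy \eqref{eq:bc}, and put $k=K_\eta Ug$. By \eqref{eq:KU}, $k$ has bounded support and $\eta k-\partial k=g$. In the three cases, $k(x)$ equals respectively
\[
\int_x^\infty w(y)\ud y,\qquad\frac{g(0)}{\eta}-x\int_0^1w(xt)t^{-\eta}\ud t,\qquad g(0)+x\int_x^\infty\frac{w(y)}{y}\ud y.
\]
Each of these is smooth on $[0,\infty)$, the last one because $w(0)=0$. This proves the claim.

The Fourier transform of $\rho_\eta$ has no zero: in cases (b) and (c) we have $\Re\phi\geq\phi(0)>0$ on $i\R$, and in case (a) we use that $\xi$ is not lattice and $m>0$. By \ref{Wiener}, $K_\eta$ is injective on $C_0$. Together with \eqref{eq:KU} and $K_\eta f(0)=mf(0)$, this proves (2). Finally, (3) is \eqref{eq:LU} for $g=\eta k-\partial k$.
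\end{proof}

\subsection{Smooth functions}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
(1) Take $f\in\cS$ with $f\geq0$ and $f(x)=x$ on $[0,e]$. For $x\leq1$, $Lf(x)$ is a constant plus $\int_{[1,\infty)}x^{-1}f(xe^y)\,\nu(\od y)$. If $\EE e^{\xi_1}=\infty$, this tends to infinity as $x\to0$, by Fatou's lemma.

(2) Let $f=f(0)+xw\in\cS$. Then $Lf=\psi(1)w+\gen_1w$, where $\gen_1$ is the generator of the L\'evy process with exponent $\psi(1+z)-\psi(1)$. Hence $\cS\subseteq\Dm$ and
\begin{equation}\label{eq:L0}
Lf(0)=\psi(1)f'(0).
\end{equation}
If $0<\Re z<1$ and $\psi(z)=0$, then $\phi(-z)=0$, and \eqref{eq:rhomom} gives $K_zf(x)-K_zf(0)=O(x)$. Thus
\begin{equation}\label{eq:van}
\ell_z=0\ \text{ on }\cS\qquad\text{for every zero $z$ of $\psi$ with }0<\Re z<1.
\end{equation}
If $0<\eta<1$ and $\psi(\eta)<0$, then \eqref{eq:pos} gives $\ell_\eta(f)>0$ for every non-zero $f\in\cS$ with $f\geq0=f(0)$. These facts and Theorem \ref{thm:core}(1) show that $\cS\subseteq\cD(A)$ if and only if $\psi(\eta)=0$. We assume this from now on, so that $\phi(-\eta)=0$.

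Suppose that $\psi$ has a zero $z\neq\eta$ in the strip. Choose $g\in C_c^\infty(0,\infty)$ with $\int gx^{-\eta-1}\ud x=0$ and $\int gx^{-z-1}\ud x\neq0$. Then $Ug\in\cD(A)$ and $\ell_z(Ug)\neq0$. By \eqref{eq:van}, $\cS$ is not a core.

Suppose that there is no such zero. Let $\beta$ be the convolution of $e^y\rho_\eta(\od y)$ with $e^{-y}\ind_{\{y>0\}}$. By \eqref{eq:rhomom}, $\beta\in L^2(0,\infty)$, and its Laplace transform
\[
\frac{\phi(s-1)}{(s-1+\eta)(s+1)}
\]
extends analytically across the imaginary axis. It has no zero in $\{\Re s>0\}$. For $0<\Re s<1$, this follows from our hypothesis and $\phi'(-\eta)>0$; for $\Re s\geq1$, it was observed above. It also decays at most polynomially along the positive axis. Its inner factor therefore has no Blaschke part, no singular part and no exponential part. By the Beurling--Lax theorem \cite{Lax}, the right translates of $\beta$ span a dense subspace of $L^2(0,\infty)$.

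Let $\ell$ be a continuous functional on $\Dm$ that vanishes on $\cS$. We must show that it vanishes on $\cD(A)$. By the Hahn--Banach theorem, $\ell(f)=\int f\ud\pi_1+\int Lf\ud\pi_2$ for some finite signed measures $\pi_1,\pi_2$. First let $f=Ug\in\cG\cap\cD(A)$, with $g$ constant near $0$, and put
\[
F(u)=e^{-u}\ell\big(f(e^u\cdot)\big)=e^{-u}\int f(e^ux)\,\pi_1(\od x)+\int Lf(e^ux)\,\pi_2(\od x),\qquad u\geq0.
\]
The function $Lf$ vanishes near $0$ and is $O(1/x)$, so it belongs to $L^2(\od x/x)$. By Minkowski's inequality, $F\in L^2(0,\infty)$. The integral $K_\eta f=\int f(e^y\cdot)\rho_\eta(\od y)$ converges in $\Dm$ by \eqref{eq:rhomom}, and $K_\eta f\in\cS$. Consequently,
\[
\int F(u+y)e^y\,\rho_\eta(\od y)=e^{-u}\ell\big((K_\eta f)(e^u\cdot)\big)=0,\qquad u\geq0.
\]
Thus $F$ is orthogonal to all right translates of $\beta$. Being continuous, it vanishes identically, and $\ell(f)=F(0)=0$.

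By Proposition \ref{prop:dense} and \ref{kernel}, $\ell$ vanishes on $\{f\in\cD(A):Lf(0)=0\}$. If $\eta=1$, we are done. If $\eta<1$, then $\phi(-1)<\phi(-\eta)=0$, so $\psi(1)>0$. By \eqref{eq:L0}, this subspace and $\cS$ together span $\cD(A)$, which completes the proof.
\end{proof}

\begin{example}
Let $\xi_t=t+bN_t$, where $N$ is a standard Poisson process, so that $\eta=0$ and $\psi(z)=z+e^{bz}-1$. As $b\to\infty$, $\psi(w/b)\to e^w-1$. By Hurwitz's theorem, $\psi$ has a zero $z_b\sim2\pi i/b$. Its only zero in $\{\Re z\leq0\}$ is $0$, so $0<\Re z_b<1$ for large $b$. Hence the operator
\[
Lf(x)=f'(x)+\frac{f(e^bx)-f(x)}{x}
\]
maps $\cS$ into itself and extends to a Feller generator for which $\cS$ is not a core.
\end{example}

\section{Weak convergence of self-similar Feller processes}\label{sec:conv}

\subsection{Theorem \ref{thm:conv} and its proof}
Objects attached to $X^{(n)}$ carry the index $n$. We first need the continuity of the Wiener--Hopf factors. For conservative processes whose limit is not compound Poisson, this follows from \cite[Lemma 4.3]{CLP}. Our argument relies on the uniqueness theorem of D\"oring, Savov, Trottner and Watson \cite{DSTW}, which is classical for killed processes: any two factorisations \eqref{eq:WH} into Laplace exponents of possibly killed subordinators agree up to reciprocal constant factors.

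\begin{lemma}\label{lem:WHconv}
If $\xi^{(n)}\to\xi$, then $\phi_n\to\phi$ and $\hphi_n\to\hphi$ pointwise on $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $\hphi_n(1)=1$, every subsequence has a further subsequence along which $\hphi_n$ converges on $(0,\infty)$ to a Bernstein function $\hphi_*$ with $\hphi_*(1)=1$. Then $\hU_n\to\hU_*$ vaguely. Let $G\in\cB$ vanish near $0$, and suppose that $G$ either has compact support or equals $x^{-s}$ on $[1/2,\infty)$, where $s>0$. Put $F_n(x)=\int G(xe^{-y})\hU_n(\od y)$, and define $F_*$ likewise.

The functions $F_n$ vanish on a fixed neighbourhood of $0$ and converge pointwise to $F_*$. Each $\partial^jF_n$ is bounded uniformly in $n$, because $\hU_n[y,y+1]\leq e$. For fixed $x$ and large $r$, a jump below $-r$ has the same effect on $\gen_nF_n(x)$ as killing. Hence the convergence of the L\'evy triplets \cite[Theorem 8.7]{Sat} yields $\gen_nF_n(x)\to\gen F_*(x)$. As in Lemma \ref{lem:Ug}, $\hPhi_nF_n=G$, so
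\[
\Phi_nG=-\gen_nF_n\longrightarrow-\gen F_*\qquad\text{pointwise}.
\]
For the second type of $G$ we have $\Phi_nG(1)=\phi_n(s)$. Thus $\phi_n$ converges on $(0,\infty)$ to a Bernstein function $\phi_*$. This means that the measures $a_n\delta_0+(1-e^{-y})\mu_n(\od y)+\phi_n(0)\delta_\infty$ converge weakly on $[0,\infty]$. For compactly supported $G$, it follows that $\Phi_*G=-\gen F_*$. Applying $\hPhi_*$ gives $\hPhi_*\Phi_*G=-\gen G$, that is, $\psi(z)=-\phi_*(-z)\hphi_*(z)$ on $i\R$. By uniqueness, $\phi_*=\phi$ and $\hphi_*=\hphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We begin with some consequences of the assumptions $\xi^{(n)}\to\xi$ and $\eta_n\to\eta'\in[0,1]$. Fix $k\in\cS$ and put
\[
f_n=U_n(\eta_nk-\partial k)\in\cD(A_n),\qquad f_\infty=U(\eta'k-\partial k),\qquad v=k'-\eta'\,\frac{k-k(0)}{x}.
\]
By \eqref{eq:Ubound}, and because $\eta_nU_n$ has mass at most $1/m_n$,
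\begin{equation}\label{eq:fn}
\|f_n\|\leq C+\|k\|/m_n,\qquad\|\partial f_n\|\leq C.
\end{equation}
By Lemma \ref{lem:WHconv}, $U_n\to U$ vaguely, so $f_n\to f_\infty$ locally uniformly on $(0,\infty)$. Moreover,
\begin{equation}\label{eq:Afn}
A_nf_n\to\Psi v\quad\text{uniformly on }[0,\infty).
\end{equation}
Indeed, for $w\in\cB$, the difference $\Psi_nw(x)-w(x)$ is the integral of $(w(x)-w(xe^{-y}))/(1-e^{-y})$ against the measure $\ha_n\delta_0+(1-e^{-y})e^{-y}\hmu_n(\od y)$. These measures have Laplace transforms $\hphi_n(s+2)-\hphi_n(s+1)$, $s\geq0$, so they converge weakly. The integrands are bounded and equicontinuous in $y$, uniformly in $x$. Taking $w=k'$ and $w=(k-k(0))/x$ gives \eqref{eq:Afn}. Finally, if $\eta_n<1$, then $\rho^{(n)}_{\eta_n}\geq0$ by \eqref{eq:pos}, and so
\begin{equation}\label{eq:mn}
m_n\geq\frac{\phi_n(s)}{s+\eta_n},\qquad\eta_nm_n=\phi_n(0)\leq\phi_n(s),\qquad s>0.
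\end{equation}

\medskip
$(3)\Rightarrow(1)$: by the Trotter--Sova--Kurtz--Mackevi\v{c}ius theorem \cite[Theorem 19.25]{Kal}, (1) holds if every $f$ in a core for $A$ is a uniform limit of functions $f_n\in\cD(A_n)$ with $A_nf_n\to Af$ uniformly. We use the core of Theorem \ref{thm:core} and the above $f_n$, which have a common bounded support. It only remains to show that $f_n(x_n)\to k(0)/m$ when $x_n\to0$. Since $f_n(0)=k(0)/m_n$, we may take $x_n>0$.

If $\eta>0$, then $\phi_n(0)=\eta_nm_n\to\phi(0)>0$. So $U_n\to U$ weakly as finite measures, and the claim follows. If $\eta=0$, the measures $\rho^{(n)}_{\eta_n}$ are eventually positive. They converge weakly to $\rho_0$, since their Laplace transforms and their masses converge. By \eqref{eq:fn}, the sequence $f_n(x_n\,\cdot)$ is relatively compact for locally uniform convergence on $(0,\infty)$. Let $F$ be a limit point. Passing to the limit in
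\[
\int f_n(x_nxe^y)\,\rho^{(n)}_{\eta_n}(\od y)=k(x_nx)
\]
gives $K_0F\equiv k(0)$. By \ref{Wiener}, $F\equiv k(0)/m$, as required.

\medskip
$(1)\Rightarrow(2)$ is trivial. Before turning to the converse, let $\eta<1$ and take $f\in\cD(A)$ with $Af(0)=1$. As $c\to\infty$, the functions $c^{-1}f(c\,\cdot)$ tend to $0$ uniformly, while their images under $A$ tend boundedly to $\ind_{\{0\}}$. Hence
\begin{equation}\label{eq:nozero}
R_1(x,\{0\})=0,\qquad x\geq0.
\end{equation}
By scaling, $X_1>0$ $\P_0$-a.s. The map $\omega\mapsto(\omega_{1+t\omega_1}/\omega_1)_{t\geq0}$ is therefore $\P_0$-a.s.\ continuous. Under $\P^{(n)}_0$, given $\omega_1>0$, it has law $\P_1^{(n)}$. So $\P_0^{(n)}\to\P_0$ implies (2), which accounts for the last sentence of the theorem.

\medskip
$(2)\Rightarrow(3)$: let $-r<0$ not be an atom of $\nu$. Invert the time change \eqref{eq:lamperti}, send the resulting path to an isolated cemetery at its first jump below $-r$, and evaluate it at time $1$. This functional is $\P_1$-a.s.\ continuous. Indeed, before the relevant time the path stays in a compact subset of $(0,\infty)$, no jump of $\xi$ has size $-r$, and $1$ is not a jump time of $\xi$. Hence $\xi^{(n)}\to\xi$. Passing to a subsequence, we may assume that $\eta_n\to\eta'$, and that either $\eta_n<1$ for all $n$ or $\eta_n=1$ for all $n$. We must show that $\eta'=\eta$ and $m_n\to m$.

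Suppose first that $\eta<1$. Then $\eta_n<1$, since $\P_0^{(n)}\to\P_0$. Take $k$ non-increasing with $k(0)=1$. By \eqref{eq:fn} and \eqref{eq:mn}, the functions $f_n$ are uniformly bounded. If $\phi(0)=0$, then $Uk$ is unbounded, which forces $\eta'=0=\eta$. In any case, $f_\infty\in\cG$ and $Lf_\infty=\Psi v$. By (2) and scaling, $R_1^{(n)}(x,\cdot)\to R_1(x,\cdot)$ weakly for each $x\geq0$. Using \eqref{eq:Afn} and \eqref{eq:nozero}, we get
\begin{equation}\label{eq:lim}
f_n(x)=R_1^{(n)}(f_n-A_nf_n)(x)\longrightarrow R_1(f_\infty-Lf_\infty)(x),\qquad x\geq0.
\end{equation}
The limit equals $f_\infty$ on $(0,\infty)$, hence on $[0,\infty)$ by continuity. Thus $f_\infty\in\cD(A)$. If $0<\eta<1$, this means that
\[
0=\ell_\eta(f_\infty)=(\eta'-\eta)\int_0^\infty(k(x)-1)x^{-\eta-1}\ud x,
\]
so again $\eta'=\eta$. Now \eqref{eq:lim} at $x=0$ reads $1/m_n\to1/m$.

Suppose next that $\eta=1$ and $\eta_n<1$. Take $k$ with $k(x)=x$ on $[0,1]$. Then $A_nf_n=1-\eta_n$ on $[0,1]$, and the $f_n$ are again uniformly bounded. Dynkin's formula gives $(1-\eta_n)\E_0^{(n)}[T_1\wedge t]\leq C$, with $C$ independent of $n$ and $t$. As $0$ is absorbing for $X$, this expectation tends to $t$. Since $t$ is arbitrary, $\eta_n\to1$. Letting $n\to\infty$ and then $s\to0$ in \eqref{eq:mn} gives $m_n\to\phi(0)=m$.

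Suppose finally that $\eta=\eta_n=1$. Given $r>1$, take $g\in\cS$ with $g(x)=x$ on $[0,r]$. Then $L_nU_ng=-1$ on $[0,r]$, and $\|U_ng\|\leq C_r$ by \eqref{eq:Ubound}. By Lemma \ref{lem:mart}, $\E_1^{(n)}[\zeta\wedge T_r]\leq2C_r$. Hence, for every $t>0$,
\[
\limsup_{n}\P_1^{(n)}(T_r<\infty)\leq\limsup_n\P_1^{(n)}(T_r\leq t)+\frac{2C_r}{t}\leq\P_1\Big(\sup_sX_s\geq r\Big)+\frac{2C_r}{t}.
\]
Letting $t\to\infty$ and then $r\to\infty$, we see that the laws $\phi_n(0)U_n$ of $\sup_s\xi_s^{(n)}$ are tight. Their Laplace transforms are $\phi_n(0)/\phi_n(s)$, so these ratios tend to $1$ as $s\to0$, uniformly in $n$. By Lemma \ref{lem:WHconv}, $m_n=\phi_n(0)\to\phi(0)=m$.
\end{proof}

\subsection{Discussion of assumptions}
By \eqref{eq:mn}, the condition $m_n\to m$ follows from the other two when $0<\eta<1$. When $\eta=0$ it does not. In the counterexample of \cite[Section 4.2]{CLP}, the failure is caused by large upward jumps. Once reflecting boundaries are allowed, it occurs even when the L\'evy processes are continuous.

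\begin{example}
Let $\psi_n(z)=z(z-\theta_n)$ and $\psi(z)=z^2$, with $0<\eta_n\leq\theta_n<1$ and $\theta_n\to0$. Away from $0$, and up to a linear change of time, $X^{(n)}$ and $X$ are squared Bessel processes of dimensions $2-2\theta_n$ and $2$. Here $\phi_n(s)=s+\theta_n$ and $\hphi_n(s)=s$, so $m_n=\theta_n/\eta_n$, while $\eta=0$ and $m=1$. We always have $\xi^{(n)}\to\xi$ and $\eta_n\to\eta$. By Theorem \ref{thm:conv}, $\P_0^{(n)}\to\P_0$ if and only if $\eta_n/\theta_n\to1$.
\end{example}

\end{document}
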